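\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Strong Duality for Analytic Equivalence Relations]{Strong Duality for All Analytic Equivalence Relations, and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60A10; 03E15; 28A35; 03E35; 90C46.}
\keywords{coupling; total variation; Kantorovich duality; analytic equivalence relation; perfect measure; random real}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Col}{\operatorname{Col}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
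\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Jaffe conjectured that every Borel equivalence relation $E$ on a standard Borel space is strongly dualizable. This means that any two probability measures have a coupling which misses $E$ with probability exactly their total variation distance over the $E$-invariant Borel sets. We prove this for all analytic equivalence relations, and we characterize the $\sigma$-algebras that can replace the invariant one. We then determine how much further the principle extends. With invariant Borel sets, it fails for a coanalytic relation. With invariant universally measurable sets, it holds for all coanalytic relations if and only if every $\Sig$ set of reals is Lebesgue measurable, and it holds for all definable relations in Solovay's model. In this second form it also holds for measurable relations on any measurable space, provided that one of the two measures is perfect. Applications include a shift-coupling theorem for arbitrary Polish groups and a criterion for strong approximation of random sequences.
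\end{abstract}

\maketitle

\section{Introduction}

Let $\P$ and $\P'$ be probability measures on a measurable space $(\Omega,\F)$, and let $E$ be an equivalence relation on $\Omega$. There are two natural ways to compare the measures modulo $E$. One can couple them so that the two samples are equivalent as often as possible, or one can try to tell them apart using events from a $\sigma$-algebra $\G$ which does not distinguish equivalent points. Following Jaffe \cite{Jaffe}, we say that $(E,\G)$ satisfies \emph{strong duality} if
\begin{equation}\label{eqn:SD}
\max_{A\in\G}|\P(A)-\P'(A)|=\min_{\tP\in\Pi(\P,\P')}(1-\tP(E)) \tag{SD}
\end{equation}
for all $\P,\P'$. Here $\Pi(\P,\P')$ is the set of couplings, and attainment of both extrema is part of the assertion. The definition in \cite{Jaffe} also requires $E\in\F\otimes\F$ and $\G\subseteq\F$. We ask only that $E$ and the members of $\G$ be universally measurable.

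Call a set \emph{invariant} if it is a union of $E$-classes. We write $E^{\ast}$ for the invariant sets in $\F$, and $E^{u}$ for the invariant universally measurable sets. The relation $E$ is \emph{strongly dualizable} if $(E,E^{\ast})$ satisfies strong duality. This paper is about which relations have this property.

\subsection{Review of Prior Work}

The classical instances of \eqref{eqn:SD} concern eventual equality of sequences \cite{Griffeath,Goldstein} and equality up to a shift \cite{AldousThorisson}. Thorisson \cite{Thorisson} treated orbits of locally compact second countable groups, and Georgii \cite{Georgii} treated groups and semigroups satisfying certain structural conditions. An algebraic approach for countable groups is given by Shinko \cite{Shinko}.

Jaffe \cite{Jaffe} formulated the general problem. On standard Borel spaces he proved strong dualizability for smooth relations and showed that it passes to countable increasing unions, which covers the hypersmooth relations. He also obtained it for countable Borel equivalence relations. He conjectured it for all Borel equivalence relations, and separately for the $F_\sigma$ ones \cite[Conjectures~1.1 and~1.2]{Jaffe}, and he asked for necessary and sufficient conditions on a pair $(E,\G)$.

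Two later papers come closest to these conjectures. Pratelli and Rigo \cite{PratelliRigo} proved, for a Borel relation on a standard Borel space, that \eqref{eqn:SD} holds with an infimum in place of the minimum, if $\G$ is $E^{u}$ or is allowed to depend on $\P,\P'$. They also showed that a minimum is attained once $\P'$ is replaced by a suitable measure agreeing with it on $E^{\ast}$. Jaffe and Raban \cite{JaffeRaban} proved the one-sided version of \eqref{eqn:SD} for $F_\sigma$ preorders, again with an infimum, and showed that for preorders the infimum need not be attained. Neither result provides an optimal coupling of the given measures. In descriptive set theory, a related idea appears in the work of Louveau and Mokobodzki \cite{LouveauMokobodzki}, who studied ergodicity by approximating analytic equivalence relations by measures.

\subsection{Relation to Kantorovich Duality}

The right side of \eqref{eqn:SD} is a transport problem with cost $1-\ind_E$. Kellerer's duality theorem \cite{Kellerer} computes its value, but it does not produce a minimizer, and the examples of \cite{JaffeRaban} show that transitivity alone cannot produce one.

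We apply Kellerer's theorem to what remains of $\P$ and $\P'$ after as much mass as possible has been matched greedily along $E$. Since no further mass can be matched, the theorem shows that the two remainders live on sets with no $E$-related points. An invariant Borel set separates two such sets. By the symmetry of $E$, the matched mass contributes equally to $\P$ and $\P'$ on every invariant set, so the separating set certifies that the greedy matching was optimal.

The ingredients of this short argument are known. Successive matching is used in \cite[Theorem~3.14]{Jaffe} and earlier in the theory of shift-coupling, Kantorovich duality is used in \cite{PratelliRigo,JaffeRaban}, and the invariant separation theorem is classical. What is new is their combination. Beyond analytic relations Kellerer's theorem is no longer available, and we replace it by a convexity argument about random reals (Lemma~\ref{lem:avoid}).

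\subsection{Statement of Main Results}

Our first result proves both conjectures of \cite{Jaffe}, in a larger class of relations.

\begin{customthm}{\ref{thm:analytic}}
Every analytic equivalence relation on a standard Borel space is strongly dualizable.
\end{customthm}

Along the way we extend the duality formula of \cite{JaffeRaban} from $F_\sigma$ preorders to analytic preorders (Proposition~\ref{prop:preorder}). The second result answers Jaffe's question about pairs on standard Borel spaces.

\begin{customthm}{\ref{thm:pairs}}
Let $E$ be an analytic equivalence relation on a standard Borel space $(\Omega,\F)$, and let $\G$ be a sub-$\sigma$-algebra of $\F$. Then $(E,\G)$ satisfies strong duality if and only if $\G\subseteq E^{\ast}$ and, for every probability measure $\P$, each set in $E^{\ast}$ is $\P$-almost surely equal to a set in $\G$.
\end{customthm}

Neither hypothesis of Theorem~\ref{thm:analytic} can simply be dropped: it fails for a coanalytic relation (Example~\ref{ex:coanalytic}), and for a closed relation on a separable metric space (Example~\ref{ex:nonperfect}). The remaining results describe what survives when $E^{\ast}$ is enlarged to $E^{u}$. We first remove the hypothesis on the space.

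\begin{customthm}{\ref{thm:perfect}}
Let $(\Omega,\F)$ be any measurable space and $E\in\F\otimes\F$ an equivalence relation. If at least one of $\P,\P'$ is perfect, then \eqref{eqn:SD} holds with $\G=E^{u}$.
\end{customthm}

Example~\ref{ex:nonperfect} shows that perfectness cannot be omitted. Next we weaken the hypothesis on the relation. Recall that the $\Sig$ sets are the projections of coanalytic sets.

\begin{customthm}{\ref{thm:sigma12}}
The following are equivalent, where $E$ ranges over equivalence relations on standard Borel spaces.
\begin{itemize}
\item[(i)] Every $\Sig$ set of reals is Lebesgue measurable.
\item[(ii)] $(E,E^{u})$ satisfies strong duality whenever $E$ is $\Sig$.
\item[(iii)] $(E,E^{u})$ satisfies strong duality whenever $E$ is coanalytic and its classes have at most two points.
\end{itemize}
\end{customthm}

Statement (i) is false in G\"odel's constructible universe and true under Martin's axiom with $2^{\aleph_0}>\aleph_1$; see \cite{Jech}. So the coanalytic case is independent of ZFC, although coanalytic sets are universally measurable. Finally, it is consistent (relative to an inaccessible cardinal) that there is no definable counterexample at all.

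\begin{customthm}{\ref{thm:solovay}}
In the L\'evy collapse of an inaccessible cardinal, $(E,E^{u})$ satisfies strong duality for every equivalence relation $E$ on $\{0,1\}^{\N}$ that is definable from a countable sequence of ordinals. This includes every projective equivalence relation.
\end{customthm}

Set-theoretic methods are used only in Subsection~\ref{subsec:beyond}.

\subsection{Future Work}

Our couplings are randomized, and we do not address the question from \cite{JaffeRaban} of when an optimal coupling can be induced by a map. We also do not know which analytic preorders always admit optimal couplings. Lastly, for $n\ge3$, we do not know whether measurability of all $\boldsymbol{\Sigma}^1_n$ sets implies strong duality of $(E,E^u)$ for all $\boldsymbol{\Sigma}^1_n$ equivalence relations.

\section{Applications}

We give three consequences of Theorem~\ref{thm:analytic}.

\subsection{Group Actions}

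The first removes local compactness from Thorisson's theorem \cite{Thorisson}, for actions on standard Borel spaces.

\begin{corollary}
Let a Polish group $G$ act in a Borel way on a standard Borel space $\Omega$. Then $\P$ and $\P'$ agree on all $G$-invariant Borel sets if and only if there are jointly defined random elements $X$ of $\Omega$ and $\gamma$ of $G$ such that $X$ has law $\P$ and $\gamma\cdot X$ has law $\P'$.
\end{corollary}

\begin{proof}
The ``if'' direction is immediate. Conversely, the orbit relation $E$ is analytic, so Theorem~\ref{thm:analytic} gives a coupling $\tP$ with $\tP(E)=1$. The Jankov--von Neumann theorem gives a universally measurable map $\gamma:E\to G$ with $\gamma(x,y)\cdot x=y$. On the completion of $(\Omega\times\Omega,\tP)$, let $X$ be the first coordinate.
\end{proof}

For instance, let the group of all permutations of $\N$ act on the structures with universe $\N$ in a countable relational language. By the Lopez-Escobar theorem \cite[Theorem~16.8]{Kechris}, the invariant Borel sets are those defined by sentences of $L_{\omega_1\omega}$. Hence two random countable structures can be coupled to be almost surely isomorphic if and only if they give the same probability to every such sentence. Isomorphism of countable graphs is not Borel, so the analytic case of the theorem is relevant here.

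\subsection{Strong Approximation}

Let $H$ be a Borel subgroup of $\R^{\N}$, such as $\ell^p$ or the space of sequences which are $o(a_n)$ for given $a_n>0$. For these two examples the relation $x-y\in H$ has uncountable classes and is not hypersmooth \cite{KechrisLouveau,Hjorth}. Theorem~\ref{thm:analytic} immediately gives the following.

\begin{corollary}
Two random sequences can be coupled so that their difference lies in $H$ almost surely if and only if their laws agree on every Borel set $A$ with $A+H=A$. If both laws take only the values $0$ and $1$ on these sets, it suffices to find a coupling under which the difference lies in $H$ with positive probability.
\end{corollary}

For example, let $S_n$ and $S_n'$ be the partial sums of two sequences of independent random variables, and let $a_n\to\infty$. Events invariant under $o(a_n)$ perturbations of the partial sums are tail events of the summands, and so are trivial. Thus, if some coupling achieves $S_n-S_n'=o(a_n)$ with positive probability, then another achieves it almost surely. No moment assumption is needed.

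\subsection{Maximal Couplings}

The maximal couplings of \cite{Griffeath,Goldstein} are optimal at all times simultaneously. This too is a general phenomenon.

\begin{corollary}
Let $E_1\subseteq E_2\subseteq\cdots$ be analytic equivalence relations on a standard Borel space. Any $\P,\P'$ have a coupling $\tP$ such that
\[
1-\tP(E_n)=\max_{A\in E_n^{\ast}}|\P(A)-\P'(A)|\qquad\text{for all }n.
\]
\end{corollary}

\begin{proof}
We use the terminology of Subsections~\ref{subsec:prelim} and~\ref{subsec:maximal}. By Lemma~\ref{lem:maximal}, there are $\theta^1\le\theta^2\le\cdots$ such that $\theta^n$ is a maximal $E_n$-sub-coupling. Their limit is a sub-coupling, so it is dominated by a coupling $\tP$. The last assertion of Theorem~\ref{thm:analytic} applies to $\tP$ for each $n$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Preliminaries}\label{subsec:prelim}

All measures are finite and non-negative, and they are extended to the universally measurable sets. The marginals of a measure $\theta$ on $\Omega\times\Omega$ are written $\theta_1,\theta_2$. For $R\subseteq\Omega\times\Omega$ and $U\subseteq\Omega$, put $R[U]:=\{y:(x,y)\in R\text{ for some }x\in U\}$.

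A \emph{sub-coupling} of measures $\alpha,\beta$ on $\Omega$ is a measure $\theta$ with $\theta_1\le\alpha$ and $\theta_2\le\beta$. It is an \emph{$R$-sub-coupling} if the complement of $R$ is contained in a $\theta$-null set. Let $m(R;\alpha,\beta)$ be the supremum of the total masses of the $R$-sub-couplings. We call $\alpha,\beta$ \emph{$R$-disjoint} if $m(R;\alpha,\beta)=0$.

Two elementary facts from \cite{Jaffe} will be used. First, a sub-coupling $\theta$ of $\P,\P'$ with mass $1-\gamma$ is dominated by a coupling, namely $\theta+\gamma^{-1}(\P-\theta_1)\otimes(\P'-\theta_2)$, or $\theta$ itself if $\gamma=0$. Second, let $E$ be a universally measurable equivalence relation and $A\in E^u$. Then $A\times\Omega$ and $\Omega\times A$ have the same intersection with $E$, which gives \emph{weak duality}:
\begin{equation}\label{eqn:weak}
|\P(A)-\P'(A)|\le1-\tP(E)\qquad\text{for all }\tP\in\Pi(\P,\P').
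\end{equation}

We write $\C:=\{0,1\}^{\N}$. Every standard Borel space is isomorphic to a Borel subset of $\C$. We use standard facts about analytic sets from \cite{Kechris}, in particular that they are universally measurable and that two disjoint analytic sets are separated by a Borel set (Lusin's theorem). We also use Choquet's theorem \cite[Theorem~30.13]{Kechris}, in the following form. Let $c$ be a finite monotone set function on all subsets of a Polish space, continuous along increasing sequences, such that $c(K)=\inf\{c(O):O\supseteq K\text{ open}\}$ for compact $K$. Then $c(R)=\sup\{c(K):K\subseteq R\text{ compact}\}$ for every analytic $R$.

\subsection{Maximal Sub-Couplings}\label{subsec:maximal}

In this subsection $(\Omega,\F)$ is arbitrary. Call an $R$-sub-coupling $\theta$ of $\P,\P'$ \emph{maximal} if $\P-\theta_1$ and $\P'-\theta_2$ are $R$-disjoint. This says only that nothing can be added to $\theta$. For general $R$, it does not imply that $\theta$ has the largest possible mass.

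\begin{lemma}\label{lem:maximal}
Every $R$-sub-coupling of $\P,\P'$ is dominated by a maximal one.
\end{lemma}

\begin{proof}
Let $\theta^0$ be given. Having defined $\theta^n$, put $s_n:=m(R;\P-\theta^n_1,\P'-\theta^n_2)$. Obtain $\theta^{n+1}$ by adding to $\theta^n$ an $R$-sub-coupling of $\P-\theta^n_1$ and $\P'-\theta^n_2$ with mass at least $s_n/2$. The measures $\theta^n$ increase to an $R$-sub-coupling $\theta$ of $\P,\P'$, and $\sum_ns_n\le2$. Any $R$-sub-coupling of $\P-\theta_1$ and $\P'-\theta_2$ has mass at most $s_n$ for every $n$, so it is zero.
\end{proof}

The next result reduces strong duality to a statement about null sets.

\begin{proposition}\label{prop:criterion}
Let $E$ be a universally measurable equivalence relation and $\G\subseteq E^u$ a $\sigma$-algebra. Suppose that $\P,\P'$ have the following property.
\begin{itemize}
\item[(S)] If $\alpha\le\P$ and $\beta\le\P'$ are $E$-disjoint, then some $A\in\G$ satisfies $\alpha(\Omega\setminus A)=\beta(A)=0$.
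\end{itemize}
Then \eqref{eqn:SD} holds for $\P,\P'$, and the minimum is attained by every coupling which dominates a maximal $E$-sub-coupling.
\end{proposition}

\begin{proof}
Let $\theta$ be a maximal $E$-sub-coupling and $\tP\ge\theta$ a coupling. Such a pair exists by Lemma~\ref{lem:maximal}. The measures $\alpha:=\P-\theta_1$ and $\beta:=\P'-\theta_2$ are $E$-disjoint, and both have mass $\gamma:=1-\theta(E)$. Take $A$ from (S). Since $A$ is invariant and $\theta$ is concentrated on $E$, we have $\theta_1(A)=\theta_2(A)$. Hence
\[
\P(A)-\P'(A)=\alpha(A)-\beta(A)=\gamma\ge1-\tP(E).
\]
By \eqref{eqn:weak}, equality holds and both $A$ and $\tP$ are optimal.
\end{proof}

\subsection{Absence of a Duality Gap}

Now let $(\Omega,\F)$ be standard Borel. A \emph{cover} of $R\subseteq\Omega\times\Omega$ is a pair $(N,N')$ of Borel sets with $R\subseteq(N\times\Omega)\cup(\Omega\times N')$, and its \emph{cost} is $\alpha(N)+\beta(N')$. The following lemma is due to Kellerer \cite{Kellerer}; see also \cite[Appendix~A]{BLS}. We include a proof along the usual lines, since we need it for analytic sets and with attainment.

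\begin{lemma}\label{lem:kellerer}
If $R$ is analytic, then $R$ has a cover of cost $m(R;\alpha,\beta)$.
\end{lemma}

\begin{proof}
We may assume $\Omega=\C$. For an arbitrary set $R$, let $c(R)$ be the infimum of the costs of its covers. Clearly $m(R;\alpha,\beta)\le c(R)$.

Suppose that $R_n\uparrow R$, and take covers $(N_n,N_n')$ of $R_n$ with cost at most $c(R_n)+1/n$. The pairs $(\ind_{N_n},\ind_{N_n'})$ are bounded in the Hilbert space $L^2(\alpha)\times L^2(\beta)$. By weak compactness and Mazur's lemma, there are convex combinations $(f_k,g_k)$ of the pairs with $n\ge k$ which converge in norm and almost everywhere. Put $f:=\limsup_kf_k$ and $g:=\limsup_kg_k$. Then $f(x)+g(y)\ge1$ for every $(x,y)\in R$, and
\[
\int f\,d\alpha+\int g\,d\beta\le\lim_nc(R_n).
\]
For every $t\in(0,1)$ the pair $(\{f\ge t\},\{g\ge1-t\})$ covers $R$, and the average of its cost over $t$ is the left side above. So some cover of $R$ has cost at most $\lim_nc(R_n)$. This shows that $c$ is continuous along increasing sequences. Taking $R_n=R$, it also shows that the infimum defining $c(R)$ is attained.

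Any cover can be enlarged to a cover by open sets at arbitrarily small extra cost. Thus Choquet's theorem applies to $c$, and it remains to prove $c(K)\le m(K;\alpha,\beta)$ for compact $K$.

Fix $n$, and join two cylinders $I,J$ of length $n$ when $I\times J$ meets $K$. The max-flow min-cut theorem for this finite bipartite graph gives edge weights $p(I,J)\ge0$ with
\[
\sum_Jp(I,J)\le\alpha(I),\qquad\sum_Ip(I,J)\le\beta(J),\qquad\sum_{I,J}p(I,J)\ge c(K).
\]
Place mass $p(I,J)$ at a point of $K\cap(I\times J)$, and let $\theta$ be a weak limit point of the resulting measures on $K$ as $n\to\infty$. Its mass is at least $c(K)$. Its marginals are dominated by $\alpha,\beta$ on clopen sets, hence on Borel sets.
\end{proof}

We also need the classical invariant form of Lusin's theorem, whose proof works for preorders (reflexive, transitive relations).

\begin{lemma}\label{lem:separation}
Let $R$ be an analytic preorder, and let $U,U'$ be Borel sets with $(U\times U')\cap R=\varnothing$. Then there is a Borel set $A$ with $U\subseteq A\subseteq\Omega\setminus U'$ and $R[A]\subseteq A$.
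\end{lemma}

\begin{proof}
The set $D:=\{x:(x,y)\in R\text{ for some }y\in U'\}$ is analytic, contains $U'$, and misses $U$. If a Borel set $B$ misses $D$, then by transitivity so does the analytic set $R[B]$. Starting from $B_0:=U$, Lusin's theorem therefore gives Borel sets $B_{n+1}\supseteq R[B_n]$ which miss $D$. Take $A:=\bigcup_nB_n$.
\end{proof}

\begin{proposition}\label{prop:preorder}
For an analytic preorder $R$ and any $\P,\P'$, we have
\[
\max_{A\in\F,\ R[A]\subseteq A}(\P(A)-\P'(A))=\inf_{\tP\in\Pi(\P,\P')}(1-\tP(R)).
\]
\end{proposition}

\begin{proof}
If $R[A]\subseteq A$, then $\P(A)-\P'(A)\le\tP(A\times(\Omega\setminus A))\le1-\tP(R)$ for every coupling. Conversely, take a cover $(N,N')$ of $R$ with cost $m(R;\P,\P')$, and apply Lemma~\ref{lem:separation} to the complements of $N$ and $N'$. The resulting set has $\Omega\setminus A\subseteq N$ and $A\subseteq N'$, so $\P(A)-\P'(A)\ge1-m(R;\P,\P')$. This is at least the infimum, since every sub-coupling is dominated by a coupling.
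\end{proof}

\subsection{Strong Duality}

We can now prove the conjectures of \cite{Jaffe}.

\begin{theorem}\label{thm:analytic}
Every analytic equivalence relation $E$ on a standard Borel space is strongly dualizable. Moreover, every coupling which dominates a maximal $E$-sub-coupling is optimal.
\end{theorem}

\begin{proof}
We verify (S) for $\G=E^{\ast}$. If $\alpha,\beta$ are $E$-disjoint, then Lemma~\ref{lem:kellerer} gives a cover $(N,N')$ of $E$ with $\alpha(N)=\beta(N')=0$. Lemma~\ref{lem:separation} gives a Borel set $A$ with $\Omega\setminus N\subseteq A\subseteq N'$ and $E[A]\subseteq A$. Thus $A\in E^{\ast}$ and $\alpha(\Omega\setminus A)=\beta(A)=0$. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{example}\label{ex:coanalytic}
There are disjoint coanalytic sets $C_0,C_1\subseteq\C$ which no Borel set separates \cite[Section~35]{Kechris}. Let $E$ be the coanalytic equivalence relation whose classes are $C_0$, $C_1$ and the remaining singletons. Take $x\in C_0$ and $y\in C_1$. An invariant Borel set containing exactly one of $x,y$ would separate $C_0$ from $C_1$, so $\delta_x$ and $\delta_y$ agree on $E^{\ast}$. Their only coupling gives $E$ probability zero. Hence $E$ is not strongly dualizable.
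\end{example}

\subsection{Given a sub-$\sigma$-algebra}

As in \cite{Jaffe}, let $\G^{\ast}$ be the relation of belonging to exactly the same sets of $\G$.

\begin{theorem}\label{thm:pairs}
Let $E$ be an analytic equivalence relation on a standard Borel space $(\Omega,\F)$, and let $\G$ be a sub-$\sigma$-algebra of $\F$. Then $(E,\G)$ satisfies strong duality if and only if $\G\subseteq E^{\ast}$ and, for every probability measure $\P$, each set in $E^{\ast}$ is $\P$-almost surely equal to a set in $\G$. In this case $E=\G^{\ast}$.
\end{theorem}

\begin{proof}
Suppose that the condition holds. Applying it to $(\P+\P')/2$ shows that $|\P(A)-\P'(A)|$ takes the same values on $\G$ as on $E^{\ast}$. So \eqref{eqn:SD} follows from Theorem~\ref{thm:analytic}.

Conversely, suppose that strong duality holds. For $\delta_x$ and $\delta_y$ it reads
\[
\max_{A\in\G}|\ind_A(x)-\ind_A(y)|=1-\ind_E(x,y).
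\]
Hence $E=\G^{\ast}$ and $\G\subseteq E^{\ast}$. Now let $A\in E^{\ast}$, and assume $0<\P(A)<1$, the other cases being trivial. Every coupling of $\P(\,\cdot\mid A)$ and $\P(\,\cdot\mid\Omega\setminus A)$ gives $E$ probability zero. So some $B\in\G$ has probability one under the first measure and zero under the second. This means $\P(A\triangle B)=0$.
\end{proof}

It follows that a sub-$\sigma$-algebra $\G$ is in strong duality with some Borel relation if and only if $\G^{\ast}$ is Borel and, under each probability measure, every set in $(\G^{\ast})^{\ast}$ is almost surely equal to a set in $\G$. The inclusion $\G\subseteq E^{\ast}$ can be strict.

\begin{example}
Let $E$ be equality on $[0,1]$, and let $\G$ consist of the Borel sets that are meager or comeager. Every probability measure is concentrated on a meager Borel set, so every Borel set is almost surely equal to a member of $\G$. Thus $(E,\G)$ satisfies strong duality, although $\G\ne E^{\ast}$.
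\end{example}

\subsection{Abstract Measurable Spaces}

A measure $\alpha$ on $(\Omega,\F)$ is \emph{perfect} if, for every measurable $\phi:\Omega\to\R$, there is a Borel set $S\subseteq\phi(\Omega)$ such that $\phi^{-1}(S)$ has full measure. This property passes to smaller measures. We use the theorem of Marczewski and Ryll-Nardzewski \cite{MRN} (see \cite[454C]{Fremlin}): a finite, non-negative, finitely additive set function on the algebra generated by the measurable rectangles extends to a measure if both of its marginals are countably additive and one is perfect. The role of perfectness in Kantorovich duality was identified by Ramachandran and R\"uschendorf \cite{RR}.

\begin{theorem}\label{thm:perfect}
Let $(\Omega,\F)$ be any measurable space and $E\in\F\otimes\F$ an equivalence relation. If at least one of $\P,\P'$ is perfect, then \eqref{eqn:SD} holds with $\G=E^{u}$.
\end{theorem}

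\begin{proof}
By symmetry, assume that $\P$ is perfect. Since $E$ lies in the $\sigma$-algebra generated by countably many rectangles, there are a measurable map $\phi:\Omega\to\C$ and a Borel set $R\subseteq\C\times\C$ with $E=(\phi\times\phi)^{-1}(R)$. To verify (S), let $\alpha\le\P$ and $\beta\le\P'$ be $E$-disjoint, with images $\bar\alpha,\bar\beta$ under $\phi$.

We claim that $\bar\alpha,\bar\beta$ are $R$-disjoint. Let $\theta$ be an $R$-sub-coupling of them. For $B\in\F$, let $f_B$ be the density of $\alpha(B\cap\phi^{-1}(\cdot))$ with respect to $\bar\alpha$, and define $g_B$ in the same way from $\beta$. The formula
\[
\tilde\theta(B\times B'):=\int f_B(u)\,g_{B'}(v)\,d\theta(u,v)
\]
is well defined because $\theta_1\le\bar\alpha$ and $\theta_2\le\bar\beta$. It is non-negative and additive in each of $B,B'$, so it defines a finitely additive set function on the algebra generated by rectangles. Its marginals are dominated by $\alpha$ and $\beta$. Hence both are countably additive and the first is perfect, so $\tilde\theta$ extends to a measure. The image of this measure under $\phi\times\phi$ agrees with $\theta$ on rectangles, and so equals $\theta$. Therefore $\tilde\theta$ is an $E$-sub-coupling of $\alpha,\beta$, which forces $\theta=0$.

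By Lemma~\ref{lem:kellerer}, there are Borel sets $U,U'$, of full measure for $\bar\alpha,\bar\beta$ respectively, with $(U\times U')\cap R=\varnothing$. By perfectness we may assume $U\subseteq\phi(\Omega)$. Then
\[
A:=E[\phi^{-1}(U)]=\phi^{-1}(R[U])
\]
is invariant, and it is universally measurable because $R[U]$ is analytic. It contains $\phi^{-1}(U)$ and misses $\phi^{-1}(U')$. This proves (S).
\end{proof}

\begin{example}\label{ex:nonperfect}
Partition $[0,1]$ into sets $H_0,H_1$ of outer Lebesgue measure one. Give
\[
\Omega:=(H_0\times\{0\})\cup(H_1\times\{1\})\cup([0,1]\times\{2\})
\]
its Borel $\sigma$-algebra as a subspace of $\R^2$, and let $E$ be equality of first coordinates. Let $\P$ and $\P'$ be the probability measures induced by outer Lebesgue measure on the first and second pieces. Every coupling gives $E$ probability zero. On the other hand, a set $A\in E^u$ has the form $\Omega\cap(S\times\{0,1,2\})$, and the third piece shows that $S$ is Lebesgue measurable. So $\P(A)$ and $\P'(A)$ both equal the Lebesgue measure of $S$. Thus \eqref{eqn:SD} fails for both $E^{\ast}$ and $E^u$.
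\end{example}

\subsection{Beyond Analytic Relations}\label{subsec:beyond}

We assume familiarity with forcing, as in \cite{Jech}. Let $M$ be an inner model of ZFC, and let $\mu$ be a measure on $\C$ coded in $M$ by its values on clopen sets. A point is \emph{$\mu$-random over $M$} if it lies in no $\mu$-null Borel set coded in $M$. Elements of $L^2(\mu)$, as computed in $M$, can be evaluated at such points. Inequalities and limits that hold almost everywhere in $M$ hold at them.

Call a forcing poset $Q\in M$ \emph{small} if it has only countably many subsets in $M$. Then every condition belongs to an $M$-generic filter. The next lemma is the main step. It assumes no independence between $x$ and $y$, so the pair need not be generic for any measure algebra.

\begin{lemma}\label{lem:avoid}
Let $Q\in M$ be small, and let $\dot N\in M$ be a $Q$-name for (a code of) a $\mu$-null Borel set. If $x$ and $y$ are each $\mu$-random over $M$, then there is an $M$-generic filter $G\subseteq Q$ such that $x,y\notin\dot N^G$.
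\end{lemma}

\begin{proof}
We first work in $M$. Choose names $\dot O_n$ for open sets, forced to contain $\dot N$ and to have measure at most $2^{-n}$. For $q\in Q$ and $h\in L^2(\mu)$, set
\[
s_{n,q}(h):=\inf\Big\{r\in\R:\ q\Vdash\int_{\dot O_n}h\,d\mu\le r\Big\}.
\]
This functional is subadditive and positively homogeneous, and $|s_{n,q}(h)|\le\|h\|_1$. So it is continuous on $L^2(\mu)$. By the Hahn--Banach theorem, it is the support function of the non-empty closed convex set
\[
K_{n,q}:=\Big\{f\in L^2(\mu):\ \int fh\,d\mu\le s_{n,q}(h)\text{ for all }h\in L^2(\mu)\Big\}.
\]
These sets have three properties.
\begin{itemize}
\item[(a)] Each $f\in K_{n,q}$ satisfies $f\ge0$ almost everywhere and $\int f\,d\mu\le2^{-n}$.
\item[(b)] If $B$ is clopen and $q\Vdash B\subseteq\dot O_n$, then each $f\in K_{n,q}$ satisfies $f\ge1$ almost everywhere on $B$.
\item[(c)] If $D\subseteq Q$ is dense, then $K_{n,q}$ is the closed convex hull of the union of the sets $K_{n,p}$ with $p\in D$ and $p\le q$.
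\end{itemize}
For (a), test against $h\le0$ and $h=1$. For (b), test against $h=-\ind_{B'}$ with $B'\subseteq B$ Borel. For (c), note that $q$ forces a statement if and only if every $p\le q$ in $D$ does. Hence $s_{n,q}$ is the supremum of the corresponding $s_{n,p}$, and the two closed convex sets have the same support function.

Still in $M$, choose $f_n\in K_{n,1}$ for each $n$, where $1$ is the trivial condition. By (a), $f_n\to0$ almost everywhere.

Now leave $M$. Since $x$ and $y$ are random, we can fix $n$ with $f_n(x)+f_n(y)<1$. Call $q$ \emph{good} if some $f\in K_{n,q}$ has $f(x)+f(y)<1$. The trivial condition is good.

Let $q$ be good, with witness $f$, and let $D\in M$ be dense. By (c), there is a sequence in $M$ which converges to $f$ almost everywhere and consists of finite convex combinations of members of the sets $K_{n,p}$, for $p\le q$ in $D$. It converges at $x$ and at $y$, so one of its terms $f'$ has $f'(x)+f'(y)<1$. One of the functions averaged in $f'$ must then satisfy the same inequality. So $q$ has a good extension in $D$.

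Since $Q$ is small, we obtain a decreasing sequence of good conditions which generates an $M$-generic filter $G$. Suppose that $x\in\dot O_n^G$. Then some condition $q$ in the sequence forces $B\subseteq\dot O_n$ for a clopen set $B$ containing $x$. By (a) and (b), every $f\in K_{n,q}$ has $f(x)+f(y)\ge1$, contradicting the goodness of $q$. The same argument applies to $y$. Finally, the inclusion $\dot N^G\subseteq\dot O_n^G$ holds in $M[G]$ and is absolute.
\end{proof}

Lemma~\ref{lem:kellerer} gives null covers that depend on a code for the relation. We can now show that, for suitable relations, the points which are not random over $M$ always form a cover.

\begin{proposition}\label{prop:virtual}
Let $\alpha,\beta$ be measures on $\C$ coded in $M$, and let $R\subseteq\C\times\C$ be analytic. Suppose that there are a small poset $Q\in M$ and a $Q$-name $\dot c\in M$ such that $\dot c^G$ is an analytic code for $R$ for every $M$-generic $G$. If $\alpha,\beta$ are $R$-disjoint, then $R$ contains no pair $(x,y)$ such that $x$ is $\alpha$-random and $y$ is $\beta$-random over $M$.
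\end{proposition}

\begin{proof}
An analytic code presents $R$ as the projection of a closed set $F\subseteq\C\times\C\times\N^{\N}$. By the Jankov--von Neumann theorem, a non-zero $R$-sub-coupling exists if and only if there is a non-zero measure on $F$ whose first two marginals are dominated by $\alpha,\beta$. This is a $\Sigma^1_1$ statement about the codes, so it is absolute. Hence $\alpha,\beta$ are $R$-disjoint in every $M[G]$, and Lemma~\ref{lem:kellerer}, applied there, gives a cover of cost zero.

Since every condition belongs to a generic filter, the existence of such a cover is forced. By the maximal principle there are names $\dot N,\dot N'$ for it. Being a cover is a $\Pi^1_1$ statement about the codes, so $(\dot N^G,\dot N'^G)$ covers $R$ in the full universe, for every $M$-generic $G$.

Let $x,y$ be random as in the statement. Apply Lemma~\ref{lem:avoid} on $\{0,1\}\times\C\cong\C$ to the measure $\delta_0\otimes\alpha+\delta_1\otimes\beta$, the null set $(\{0\}\times\dot N)\cup(\{1\}\times\dot N')$, and the points $(0,x)$ and $(1,y)$. It gives $G$ with $x\notin\dot N^G$ and $y\notin\dot N'^G$. So $(x,y)\notin R$.
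\end{proof}

We recall two classical results \cite[Chapters~25 and~26]{Jech}. Shoenfield showed that every $\Sigma^1_2(a)$ subset of $\C\times\C$ is the projection $p[T]$ of a tree $T\in L[a]$ on $2\times2\times\omega_1$. Solovay showed that, if all $\Sig$ sets are Lebesgue measurable, then for every real $a$ almost every real is random over $L[a]$. The latter conclusion extends to every measure $\mu$ coded in $L[a]$: atoms of $\mu$ are $\mu$-random, and in $L[a]$ the atomless part of $\mu$ is Borel isomorphic to a multiple of Lebesgue measure. For the same reason, Lebesgue measurability of all $\Sig$ sets implies their universal measurability.

\begin{theorem}\label{thm:sigma12}
The following are equivalent, where $E$ ranges over equivalence relations on standard Borel spaces.
\begin{itemize}
\item[(i)] Every $\Sig$ set of reals is Lebesgue measurable.
\item[(ii)] $(E,E^{u})$ satisfies strong duality whenever $E$ is $\Sig$.
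\item[(iii)] $(E,E^{u})$ satisfies strong duality whenever $E$ is coanalytic and its classes have at most two points.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $E$ be a $\Sig$ equivalence relation on a Borel set $\Omega\subseteq\C$. Then $E$ is universally measurable. To verify (S), let $\alpha,\beta$ be $E$-disjoint. Choose a real $a$ such that $E$ is $\Sigma^1_2(a)$ and $\alpha,\beta$ are coded in $M:=L[a]$. If some real $b$ has $\omega_1^{L[b]}=\omega_1$, arrange also that $b\in M$.

Let $T\in M$ be a Shoenfield tree for $E$. Then $E$ is the union of the analytic sets $R_\xi:=p[T|\xi]$ for $\omega\le\xi<\omega_1$, where $T|\xi$ is the restriction of $T$ to $2\times2\times\xi$. The measures $\alpha,\beta$ are $R_\xi$-disjoint for every $\xi$. We check the remaining hypothesis of Proposition~\ref{prop:virtual} for $R_\xi$.

If a real $b$ as above exists, then $\xi$ is countable in $M$. So $R_\xi$ has an analytic code in $M$, and we take $Q$ trivial. Otherwise, take $Q:=\Col(\omega,\xi)$. The generic enumeration of $\xi$ converts $T|\xi$ into an analytic code for $R_\xi$. To see that $Q$ is small, choose a real $w$ such that $a\in L[w]$ and $\xi$ is countable in $L[w]$. Since $L[w]$ satisfies the continuum hypothesis, $Q$ has at most $\omega_1^{L[w]}<\omega_1$ subsets in $L[w]\supseteq M$.

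By Solovay's theorem there are Borel sets $U,U'\subseteq\Omega$, of full measure for $\alpha,\beta$ respectively, which consist of $\alpha$-random and $\beta$-random points over $M$. By Proposition~\ref{prop:virtual}, $U\times U'$ misses every $R_\xi$, and so it misses $E$. The invariant set $A:=E[U]$ is $\Sig$, hence universally measurable. It contains $U$ and misses $U'$. This proves (S), and (ii) follows from Proposition~\ref{prop:criterion}.

Clearly (ii) implies (iii). Finally, suppose that (i) fails, and let $S\subseteq[0,1]$ be a non-measurable $\Sig$ set. Let $\lambda$ be normalized Lebesgue measure on the difference between a Borel hull and a Borel kernel of $S$. Under $\lambda$, the set $S$ has inner measure zero and outer measure one. By Kond\^o's uniformization theorem \cite[Section~36]{Kechris}, there is a function $w:S\to\C$ whose graph $\Gamma$ is coanalytic in $[0,1]\times\C$.

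Regard $\C$ as the group $(\mathbb{Z}/2\mathbb{Z})^{\N}$, with Haar probability measure $\eta$. On $\Omega:=[0,1]\times\C\times\{0,1\}$, let $E$ be the equivalence relation whose non-singleton classes are
\[
\{(t,u,0),\ (t,u+w(t),1)\},\qquad t\in S,\ u\in\C.
\]
Distinct points $(t,u,i)$ and $(t',u',i')$ are equivalent exactly when $t=t'$, $i\ne i'$ and $(t,u+u')\in\Gamma$. So $E$ is coanalytic. Put $\P:=\lambda\otimes\eta\otimes\delta_0$ and $\P':=\lambda\otimes\eta\otimes\delta_1$.

Let $A\in E^u$, with sections $A_{t,i}\subseteq\C$. For $t\in S$ we have $A_{t,1}=A_{t,0}+w(t)$. So the $\lambda$-measurable functions $t\mapsto\eta(A_{t,0})$ and $t\mapsto\eta(A_{t,1})$ agree on a set of outer measure one, hence almost everywhere. By Fubini's theorem, $\P(A)=\P'(A)$.

On the other hand, suppose that a coupling has $\tP(E)>0$. Then $E$ contains a compact set of positive $\tP$-measure consisting of pairs with $i=0$ and $i'=1$. Its projection to the coordinate $t$ is a compact subset of $S$ with positive $\lambda$-measure, which is impossible. So the two sides of \eqref{eqn:SD} are $0$ and $1$, and (iii) fails.
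\end{proof}

For the last theorem, let $\kappa$ be inaccessible in a ground model $V_0$, and let the universe be a $\Col(\omega,{<}\kappa)$-generic extension of $V_0$. Let $s$ be a countable sequence of ordinals, and put $M:=V_0[s]$. We use the following results of Solovay \cite{Solovay}; see also \cite[Chapter~26]{Jech}.
\begin{itemize}
\item[(1)] The cardinal $\kappa=\omega_1$ is inaccessible in $M$. In particular, $M$ has countably many reals, and every poset of cardinality less than $\kappa$ in $M$ is small.
\item[(2)] Every pair of reals lies in $M[g]$ for an $M$-generic filter $g$ on such a poset.
\item[(3)] If $X\subseteq\C\times\C$ is definable from $s$, there is a formula $\psi$ with parameters in $M$ such that, for every $g$ as in (2) and all $x,y\in M[g]$, we have $(x,y)\in X$ if and only if $M[g]\models\psi(x,y)$.
\item[(4)] Every set of reals definable from a countable sequence of ordinals is Lebesgue measurable. By Borel isomorphism, all such subsets of $\C$ and $\C\times\C$ are universally measurable.
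\end{itemize}

\begin{theorem}\label{thm:solovay}
In this model, $(E,E^{u})$ satisfies strong duality for every equivalence relation $E$ on $\C$ that is definable from a countable sequence of ordinals.
\end{theorem}

\begin{proof}
By (4), $E$ is universally measurable. To verify (S), let $\alpha,\beta$ be $E$-disjoint. Choose $s$ so that $E$ is definable from $s$ and $\alpha,\beta$ are coded in $M=V_0[s]$. By (1), the sets $U,U'$ of $\alpha$-random and $\beta$-random points over $M$ are Borel and of full measure.

Let $(x,y)\in E$. By (2) and (3), there are a poset $B\in M$ of cardinality less than $\kappa$ in $M$, names $\dot x,\dot y$, and a condition $b\in B$ forcing $\psi(\dot x,\dot y)$, such that $(x,y)$ belongs to
\[
R:=\{(\dot x^{g},\dot y^{g}):\ g\subseteq B\text{ is an $M$-generic filter containing }b\}.
\]
By (3), $R\subseteq E$, so $\alpha,\beta$ are $R$-disjoint. Let $Q:=\Col(\omega,\nu)$, where $\nu<\kappa$ is infinite and at least the cardinality in $M$ of the power set of $B$. This poset is small by (1). A generic filter for $Q$ enumerates $B$ and all its dense subsets in $M$. From these enumerations one obtains a code for the $G_\delta$ set of $M$-generic filters containing $b$, and for the Borel map $g\mapsto(\dot x^g,\dot y^g)$ on it. This gives a $Q$-name for an analytic code of $R$. Proposition~\ref{prop:virtual} now shows that $(x,y)\notin U\times U'$.

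Thus the invariant set $A:=E[U]$ contains $U$ and misses $U'$. It is definable from $s$ and a Borel code for $U$, so it is universally measurable by (4). This proves (S), and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\end{document}
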